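# Ground States of the Matrix sine-Gordon Theory and of its O(n) Generalizations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The matrix sine-Gordon theory is the case $n=3$ of a family of theories based on $Spin(n+1)/Spin(n)$. For every $n\ge2$ we determine the least mass of a finite energy field with a prescribed nonabelian charge $\gamma\in Spin(n)$. It equals $8\sum_j\sin(\Theta_j/4)$, where the $\Theta_j$ are the rotation angles of $\gamma$. The minimum is attained exactly when the nonzero angles are distinct. We obtain all rigidly rotating solutions in closed form, identify the ground states among them, and prove that the family of ground states is stable under arbitrary small perturbations of finite energy. In particular, the kink and the non-oscillating breather of the matrix sine-Gordon theory are stable, although the theory has no topological sectors.

## 1 Introduction

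The sine-Gordon kink is the lightest field of unit topological charge, and this accounts for its stability [1]. Park and Shin [2] studied a matrix generalization based on $SU(2)\times SU(2)/SU(2)$. By dressing and by Bäcklund transformations they constructed solitons and breathers with internal degrees of freedom, and labelled them by an integer soliton number. However, the finite energy fields of this theory form a connected space, so that no integer protects these solutions. One would like to know which exact solutions are ground states, and what the ground state energy is.

The theory of [2] is the member $n=3$ of the symmetric space sine-Gordon theories obtained by reducing the sigma model on $S^{n+1}$ [3,4]. The case $n=2$ is the complex sine-Gordon theory, and $n=4$ describes strings on $\mathbb R\times S^5$. Hollowood and Miramontes [5] constructed the solitons of these theories, identified their Noether charge with a group valued kink charge, and computed their masses. Mikhailov, Papamikos and Wang [6] obtained multi-kink and multi-breather solutions for all $n$. These works concern exact solutions and do not compare them with general fields. Such a comparison was made for $n=2$, where the charge is abelian, by Miramontes [7], who found Bogomol'nyi-like bounds saturated by the one-solitons. For the scalar equation, the stability of two-solitons in the energy space was proved in [8]. To our knowledge, neither a sharp bound nor nonlinear stability was known for a nonabelian charge.

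In this paper we settle both questions for all $n$. Put $k=[n/2]$. Every $\gamma\in Spin(n)$ can be written as

$$\gamma=\exp\sum_{j=1}^k\Theta_jJ_j,\qquad 2\pi\ge\Theta_1\ge\dots\ge\Theta_k\ge0,\qquad \Theta_1+\Theta_2\le2\pi, \tag{1}$$

where the $J_j$ generate rotations of unit speed in mutually orthogonal planes, and $\Theta_2=0$ if $k=1$. We call the $\Theta_j$ the *angles* of $\gamma$ and define

$$f(\gamma)=8\sum_{j=1}^k\sin\frac{\Theta_j}{4}. \tag{2}$$

Our units are such that small oscillations have mass 1 and the kink has mass 8.

**Theorem.** *Let $n\ge2$.*

*(i) Every finite energy field of charge $\gamma$ has energy $E$ and invariant mass $M$ satisfying $E\ge M\ge f(\gamma)$. The infimum of $E$ over these fields is $f(\gamma)$.*

*(ii) The ground states, i.e. the fields with $E=f(\gamma)$, are the vacuum and those solitons (12)–(14) below for which $\theta_i+\theta_j\le2\pi$ whenever $i\ne j$. A ground state of charge $\gamma$ exists if and only if the nonzero angles of $\gamma$ are distinct.*

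*(iii) Let $U$ be a ground state of charge $\gamma$ and let $\epsilon>0$. Every solution that starts sufficiently close to $U$ in the energy distance remains, for all $t\in\mathbb R$, within $\epsilon$ of the set of ground states of charge $\gamma$.*

For $n\ge4$ the generic ground state is a bound configuration of $[n/2]$ solitons rotating in orthogonal planes. We do not obtain the bound by completing squares. Instead we show that minimizers rotate rigidly, solve the equations for rigid rotation, and control the breaking of a field into pieces by an inequality for products in $Spin(n)$.

Sec.2 sets up the model, its charge and its time evolution. Sec.3 finds all rigidly rotating solutions. Sec.4 treats the addition of charges, and Sec.5 proves the theorem. Sec.6 is a discussion.

## 2 The Model

Write $\mathbb R^{n+1}=\mathbb Re_0\oplus\mathbb R^n$, $a\wedge b=ab^T-ba^T$, and $\hat a=a\wedge e_0$ for $a\in\mathbb R^n$. The field $g$ takes values in $Spin(n+1)$, and we use the same letter for its image in $SO(n+1)$. The stabilizer of $e_0$ is $H=Spin(n)$. In the gauge where the connection vanishes, the equations of motion are

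$$\partial_+g=g\hat p,\quad \partial_-g=\hat rg,\quad \partial_-p=w,\quad \partial_+r=-\tilde w,\qquad g=\begin{pmatrix}q_0&w^T\\ \tilde w&N\end{pmatrix}, \tag{3}$$

where $\partial_\pm=\partial_t\pm\partial_x$ and $p,r\in\mathbb R^n$. We set

$$q=g^{-1}e_0=q_0e_0+w,\qquad V=1-q_0=\tfrac12|q-e_0|^2 .$$

For $n=3$, let $g=(g_1,g_2)$ act on quaternions by $y\mapsto g_1yg_2^{-1}$. Then $q=g_1^{-1}g_2$ and

$$g_1^{-1}\partial_+g_1=-g_2^{-1}\partial_+g_2=p/2,\qquad \partial_-g_1g_1^{-1}=-\partial_-g_2g_2^{-1}=r/2 .$$

Eq.(3) then becomes Eqs.(12) and (13) of [2], with coupling constant $-1/4$.

From Eq.(3), $\partial_-(|p|^2/2)+\partial_+V=0$ and $\partial_+(|r|^2/2)+\partial_-V=0$. The light-cone momenta, energy and mass are

$$E_+=\int\Big(\frac{|p|^2}2+V\Big)dx,\quad E_-=\int\Big(\frac{|r|^2}2+V\Big)dx,\quad E=\frac{E_++E_-}2,\quad M^2=E_+E_- . \tag{4}$$

A *field* $u$ is a triple $(g,p,r)$ on the line with $E<\infty$ and $2g'=g\hat p-\hat rg$, taken modulo left multiplication of $g$ and $r$ by a constant element of $H$. In blocks the constraint reads

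$$2q_0'=w\cdot p+r\cdot\tilde w,\quad 2w'=N^Tr-q_0p,\quad 2\tilde w'=Np-q_0r,\quad 2N'=-\tilde wp^T-rw^T. \tag{5}$$

With $\rho=g^{-1}r$ one has $\rho=2q'+\hat pq$ and $2g^{-1}g'=\hat p-\rho\wedge q$. A field is therefore the same as a pair $p\in L^2$, $q\in e_0+H^1$ with $|q|=1$. The space of fields is connected because $S^n$ is simply connected. Put

$$\Phi(u)=\Big(\frac p2,\ \frac\rho2,\ \frac{q-e_0}{\sqrt2}\Big),\qquad\text{so that}\qquad E=\|\Phi(u)\|_{L^2}^2. \tag{6}$$

The *energy distance* is $\|\Phi(u)-\Phi(\tilde u)\|_{L^2}$. It induces the topology of $L^2\times H^1$.

**The charge**

Where $q_0>0$, write $g=h\,s(q)$. Here $s(q)$ is the rotation through an acute angle in the plane of $q$ and $e_0$ that takes $q$ to $e_0$, and $h\in H$. Then $N=hS$, with $S$ symmetric and $S\ge q_0$. Let $\|\cdot\|_1$ denote the sum of singular values. By Eq.(5), and since $|\tilde w|^2=|w|^2\le2V$,

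$$\|N'\|_1\le\tfrac12|w|(|p|+|r|)\le\mathcal E,\qquad \mathcal E=\tfrac14(|p|^2+|r|^2)+V .$$

The matrix $Y=h^{-1}h'$ solves $YS+SY=h^TN'-N'^Th$. Hence $Y=\int_0^\infty e^{-\tau S}(h^TN'-N'^Th)e^{-\tau S}d\tau$, and

$$\|h^{-1}h'\|_1\le\mathcal E/q_0 . \tag{7}$$

So $g$ has limits in $H$ at both ends of the line. We normalize $g(-\infty)=1$ and call $\gamma(u)=g(+\infty)$ the *charge*. This is the kink charge of [5], lifted to $Spin(n)$.

If $q_0>0$ at $a$ and $b$, the partial charge is $\gamma_{[a,b]}=h(a)^{-1}h(b)$. It is continuous under weak convergence of $(p,q)$ in $L^2\times H^1$. Indeed, $q$ and $g(a)^{-1}g$ then converge uniformly on $[a,b]$, and one can pass to the limit in the linear equation for $g$. Since Eq.(7) controls the tails, $\gamma(u)$ is continuous in the energy distance.

We shall cut fields into *pieces*. Suppose that $|q-e_0|\le\delta<1$ at the finite end points of an interval $[a,b]$. Outside the interval, keep $h$ fixed and let $q$ run to $e_0$ along a great circle over unit length. This is allowed, because $g=h\exp(\phi(x)\hat e)$, with $e$ a unit vector, obeys the constraint with $p=\phi'e$ and $r=-\phi'he$. The resulting field has charge exactly $\gamma_{[a,b]}$ and energy $\int_a^b\mathcal E+O(\delta^2)$. Placing compactly supported fields side by side adds their energies and multiplies their charges.

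**Time evolution**

Eq.(3) implies the closed system

$$\partial_+q=-\hat pq,\qquad \partial_-p=w . \tag{8}$$

Conversely, given a smooth solution of Eq.(8), put $\rho=-\partial_-q$. Then $\partial_+\rho=\hat wq-\hat p\rho$ and $(\hat wq)\wedge q=\hat w$. These identities show that $g^{-1}\partial_+g=\hat p$, $g^{-1}\partial_-g=\rho\wedge q$ is a flat connection. Its solution with $gq=e_0$, together with $r=g\rho$, satisfies Eq.(3).

We solve Eq.(8) by iteration. Given a continuous unit vector $q$, define

$$p(t,x)=p(0,x+t)+\int_0^tw(s,x+t-s)\,ds .$$

This is locally integrable along each line $x-t=\text{const}$, and $\partial_+q=-\hat pq$ defines a new unit vector $q$. If two inputs differ by at most $\delta(s)$ at time $s$, the outputs differ by at most $\int_0^t\int_0^{s}\delta$. The iteration therefore converges for all $t$ to a unique solution, whose $q$ depends continuously on the data in the supremum norm.

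Smooth data equal to the vacuum outside a compact set are dense. They give smooth solutions with the same property, for which $E_\pm$ and $\gamma$ are conserved. Approximating general data by these, weak lower semicontinuity gives $E(u(t))\le E(u(0))$. Solving backwards gives equality. By Eq.(6) the approximations then converge strongly at each time. Thus every field evolves globally, with $E_\pm$ and $\gamma$ conserved.

## 3 Stationary Solitons

We call a field *stationary* if it evolves as $(e^{t\Omega}p,e^{t\Omega}q)$ for some $\Omega\in so(n)$. By Eq.(8) this means

$$p'=\Omega p-w,\qquad q'=-(\hat p+\Omega)q . \tag{9}$$

Such a field is smooth, and $p,p',p''$ tend to zero at infinity. Eq.(9) gives $q_0'=p\cdot w=-(|p|^2/2)'$ and $w'=-q_0p-\Omega w$. Therefore

$$p''=(1+\Omega^2)p-Vp,\qquad V=\tfrac12|p|^2 . \tag{10}$$

Conversely, a decaying solution of Eq.(10) gives a solution of Eq.(9), with $w=\Omega p-p'$ and $q_0=1-V$.

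Eq.(10) is the Garnier system, or stationary cubic Schrödinger system. Its decaying solutions come from the reflectionless potentials of Kay and Moses [9]. When $1+\Omega^2>0$ they were classified in [10] for two components and in [11] in general. We include a short argument that needs no assumption on $\Omega$. The further point needed here is the reconstruction of $g$ and of its charge.

**Construction**

Choose distinct $\theta_1,\dots,\theta_l\in(0,2\pi]$ and mutually orthogonal planes with generators $J_i$. Choose a unit vector $e_i$ in each plane, and real numbers $c_i\neq0$. If $\theta_i=2\pi$, only the line through $e_i$ is needed, and $\exp(\theta_iJ_i)$ means $-1\in Spin(n)$. Put

$$\kappa_i=\sin\frac{\theta_i}4,\qquad \Omega=\sum_i\cos\frac{\theta_i}4\,J_i,\qquad K=\sqrt{1+\Omega^2},\qquad A=K+\Omega . \tag{11}$$

Then $Ke_i=\kappa_ie_i$, the matrix $A$ is orthogonal, and $A^{\pm2}=1+2\Omega^2\pm2K\Omega$. Define

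$$v=\sum_ic_ie^{\kappa_ix}e_i,\quad C=\int_{-\infty}^xvv^T,\quad D=(1+C)^{-1},\quad \psi=Dv,\quad p=\sqrt{8K}\,\psi , \tag{12}$$

$$r=-A^{-2}p,\qquad q_0=1-\tfrac12|p|^2,\qquad w=\Omega p-p',\qquad \tilde w=A^{-2}(\Omega p+p'), \tag{13}$$

$$N=1-\tfrac12A^{-2}\big(\Omega Q+Q\Omega+pp^T\big),\qquad Q=\sqrt{8K}\,(1-D)\sqrt{8K}. \tag{14}$$

We verify that this is a stationary field. We have $D'=-\psi\psi^T$, so $Q'=pp^T$. From $KC+CK=vv^T$,

$$DK+KD=2DKD+\psi\psi^T. \tag{15}$$

Applying Eq.(15) to $v$ gives $\psi'=(2D-1)K\psi$. Differentiating again and using Eq.(15) once more,

$$\psi''=K^2\psi-4(\psi\cdot K\psi)\,\psi ,$$

which is Eq.(10). Since $0<D\le1$, we have $\psi\in L^2$, and then $\psi\in H^2$.

The formula for $\psi'$ also gives $Qp=4(Kp-p')$. Moreover $Q\Omega p=0$, because $e_i\cdot\Omega e_j=0$. Substituting in Eq.(14),

$$Np=2\Omega\tilde w-q_0r,\qquad N^Tr=-q_0p-2\Omega w .$$

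Eq.(10) gives $\tilde w'=\Omega\tilde w-q_0r$ and $w'=-q_0p-\Omega w$. The second and third equations of (5) follow. The first holds because $w\cdot p=r\cdot\tilde w=q_0'$, and the fourth is the derivative of Eq.(14). Finally, $2(g^Tg)'=[g^Tg,\hat p]$, so the norm of $g^Tg-1$ is constant. It vanishes at $-\infty$, and hence $g\in SO(n+1)$.

**Energy and charge**

The Cauchy matrix $\Gamma_{ij}=1/(\kappa_i+\kappa_j)$ is positive definite, since the $\kappa_i$ are distinct. Thus $D\to0$ on the span of the $e_i$ as $x\to+\infty$, and $Q(+\infty)=\sum8\kappa_ie_ie_i^T$. The energy density is $|p|^2$, so $E={\rm Tr}\,Q(+\infty)$. Also $\Omega Q+Q\Omega\to8K\Omega=2(A^2-A^{-2})$, so $N(+\infty)=A^{-4}$. We obtain

$$E=8\sum_i\sin\frac{\theta_i}4,\qquad \gamma=\exp\sum_i\theta_iJ_i . \tag{16}$$

So far the second formula holds in $SO(n)$. To fix the lift, replace $(\kappa_i,c_i)$ by $(\varepsilon\kappa_i,\sqrt\varepsilon\,c_i)$ with $0<\varepsilon\le1$. If some $\theta_i=2\pi$, add one dimension to supply its plane. In the variable $y=\varepsilon x$, the functions $p,p',Q$ are merely multiplied by $\varepsilon,\varepsilon^2,\varepsilon$. Hence $g$ is continuous on the square $y\in[-\infty,\infty]$, $\varepsilon\in[0,1]$. It equals 1 on the sides $\varepsilon=0$ and $y=-\infty$, and equals $\exp\sum4\arcsin(\varepsilon\kappa_i)J_i$ on the side $y=+\infty$. Lifting the square proves Eq.(16) in $Spin(n)$.

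**Completeness**

We now show that every stationary field other than the vacuum has the form (12)–(14). Decompose $p$ along the eigenspaces of $1+\Omega^2$. Two $H^1$ solutions of the same scalar equation $y''=(\mu-V)y$ have zero Wronskian. Hence $p=\sum p_i(x)e_i$, with constant unit vectors $e_i$ in eigenspaces with distinct eigenvalues $\mu_i\le1$, and $p_i\not\equiv0$.

To see that all $\mu_i>0$, consider

$$F(x,z)=1+\frac14\sum_i\frac{p_i^2}{z-\mu_i}.$$

Eq.(10) gives $F'''=4(z-V)F'-2V'F$. Multiplying by $2F$ and integrating from infinity,

$$2FF''-F'^2-4(z-V)F^2=-4z . \tag{17}$$

Let $\mu_1$ be the least eigenvalue that occurs, and fix $x$ with $p_1(x)\ne0$. As $z$ increases from $-\infty$ to $\mu_1$, $F$ goes from $1$ to $-\infty$. At a zero, Eq.(17) gives $4z=F'^2\ge0$. Thus $\mu_1>0$.

Put $\kappa_i=\sqrt{\mu_i}$. The spaces spanned by $e_i$ and $\Omega e_i$ are mutually orthogonal, and on them $\Omega$ has the form (11). Its action on their complement is immaterial. Since $V\in L^1$, each $p_i$ is a multiple of the Jost solution:

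$$p_i(x)=a_ie^{\kappa_ix}-\int_{-\infty}^x\frac{\sinh\kappa_i(x-y)}{\kappa_i}\,V(y)p_i(y)\,dy,\qquad a_i\ne0 .$$

With $V=\frac12\sum p_j^2$, this system is a contraction for the bounded functions $e^{-\kappa_ix}p_i$ on a half-line far to the left. So the $a_i$ determine $p$. Eq.(12) realizes all of them, with $a_i=\sqrt{8\kappa_i}\,c_i$. This proves completeness.

For $l=1$ we have $V=2\kappa^2{\rm sech}^2\kappa(x-x_0)$, and we recover the one-solitons of [5]. For $n=3$, the value $\theta=2\pi$ is the kink of [2], with $\gamma=-1$. The values $\theta<2\pi$ give the breather of [2] with orthogonal internal vectors, whose potential energy does not oscillate. Its parameter $v$ in [2] is related to ours by $\kappa=(1+v^2)^{-1/2}$.

## 4 Addition of Charges

Let $\pi\ge\phi_1\ge\dots\ge\phi_k\ge0$ be the rotation angles of the image of $\gamma$ in $SO(n)$. The two lifts of this image have angles $(\phi_1,\phi_2,\dots)$ and $(2\pi-\phi_1,\phi_2,\dots)$. If $\phi_1<\pi$, the first lift is the exponential of the unique principal logarithm, and if $\phi_1=\pi$ the two lists agree. So the angles in Eq.(1) are uniquely defined. By compactness they are continuous, and they are invariant under conjugation.

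We need three facts about them. The first is a Lidskii-type inequality, known for unitary matrices [12]. The second is an analogue for $Spin(n)$ of the Rotfel'd–Thompson inequality for concave functions of singular values [13].

**(a) Length.** For $Y\in so(n)$,

$$2\sum_j|\Theta_j(\gamma e^Y)-\Theta_j(\gamma)|\le\|Y\|_1 . \tag{18}$$

Indeed, the unitary matrices $\gamma e^{sY}$ have analytic eigenvalues $e^{i\alpha_a(s)}$ and analytic orthonormal eigenvectors $y_a(s)$ [14]. Then $\dot\alpha_a=-i\,y_a^\dagger Yy_a$, so $\sum|\dot\alpha_a|\le\|Y\|_1$. Between the finitely many crossings, the $e^{\pm i\Theta_j}$ follow these eigenvalues, and Eq.(18) follows by integration.

Approximating a path by a product of exponentials and using Eq.(7), we find that every field with $\inf q_0>0$ satisfies

$$2\sum_j\Theta_j(\gamma(u))\le\frac{E(u)}{\inf q_0}. \tag{19}$$

**(b) Subadditivity.** For all $\gamma,\gamma'\in Spin(n)$,

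$$f(\gamma\gamma')\le f(\gamma)+f(\gamma'). \tag{20}$$

By Eq.(1) it suffices to take for $\gamma'$ a plane rotation $R=e^{\theta J}$ with $0<\theta\le2\pi$. The singular values of $1-\gamma$ are the numbers $2\sin(\phi_j/2)$, each twice, with an extra zero for odd $n$. The matrices $1-\gamma R$ and $1-\gamma$ differ by a matrix of rank at most two. Weyl's inequality therefore gives

$$\Theta_{j+1}(\gamma R)=\phi_{j+1}(\gamma R)\le\phi_j(\gamma)\le\Theta_j(\gamma).$$

Let $I_j=(\Theta_j(\gamma),\Theta_j(\gamma R))$, taken to be empty if the angle does not increase. The last inequality shows that the $I_j$ are disjoint. By Eq.(18), their total length is at most $\theta$. The function $\cos(s/4)$ is positive and strictly decreasing on $[0,2\pi)$, so

$$f(\gamma R)-f(\gamma)\le\int_{\cup I_j}2\cos\frac s4\,ds\le\int_0^\theta2\cos\frac s4\,ds=f(R). \tag{21}$$

**(c) Equality.** Let $R_i=e^{\theta_iJ_i}$ be plane rotations with $0<\theta_i\le2\pi$, and suppose that $f(R_1\cdots R_l)=\sum f(R_i)$. Then *the $\theta_i$ are the nonzero angles of the product, and the planes are mutually orthogonal.*

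Equality in Eq.(21) requires that no angle decreases and that the $I_j$ fill $(0,\theta)$. The number of angles larger than $s$ then rises by one for $s<\theta$ and is unchanged for $s>\theta$. In other words, $\theta$ is inserted in the list of angles. By Eq.(20), equality holds for every consecutive subproduct, and the first assertion follows.

For the second, consider $R_1R_2$. Its angles are $\theta_1,\theta_2$, so both are less than $2\pi$. Its scalar part in the Clifford algebra is

$$\cos\frac{\theta_1}2\cos\frac{\theta_2}2+\frac12\sin\frac{\theta_1}2\sin\frac{\theta_2}2\,{\rm Tr}\,J_1J_2 .$$

By Eq.(1) this equals the first term alone, so ${\rm Tr}\,J_1J_2=0$. In the vector representation the angles give ${\rm Tr}(1-R_1R_2)={\rm Tr}(1-R_1)+{\rm Tr}(1-R_2)$. Hence

$$0={\rm Tr}\,(1-R_1)(1-R_2)=(1-\cos\theta_1)(1-\cos\theta_2)\,{\rm Tr}\,\Pi_1\Pi_2 ,$$

where $\Pi_i$ projects on the plane of $J_i$. The two planes are therefore orthogonal. The same holds for any adjacent factors, so these commute. Reordering the product, we reach every pair.

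## 5 Mass Bound and Stability

We follow the concentration-compactness scheme of Cazenave and Lions [15]. Here the constraint takes values in a nonabelian group, and minimizing sequences may actually break up.

Let $m(\gamma)$ be the least value of $\liminf E(u^\nu)$ over all sequences with $\gamma(u^\nu)\to\gamma$. A sequence with $\gamma(u^\nu)\to\gamma$ and $E(u^\nu)\to m(\gamma)$ is called *minimizing*. The function $m$ is lower semicontinuous and invariant under conjugation, and $E(u)\ge m(\gamma(u))$. Cutting off tails and placing pieces side by side, we obtain

$$m(\gamma\gamma')\le m(\gamma)+m(\gamma'),\qquad m(\gamma)\le f(\gamma). \tag{22}$$

The second inequality uses one soliton with $l=1$ for each nonzero angle.

**Minimizers are stationary**

Let $u$ be a field other than the vacuum with $E(u)=m(\gamma(u))$. On each interval $[-L,L]$, the pair $(p,r)$ minimizes the energy with $g(\pm L)$ fixed.

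We may assume that the values of $p$ and $w$ span $\mathbb R^n$. Otherwise $u$ is a field of the theory built on their span, and we argue there and extend $\Omega$ by zero. Take $L$ so large that the values on $[-L,L]$ already span.

Write $\delta g=gY$ with $Y(-L)=0$, and put $\langle X,Y\rangle=-\frac12{\rm Tr}\,XY$. Then

$$2Y'=[Y,\hat p]+\widehat{\delta p}-g^{-1}\widehat{\delta r}\,g,\qquad \delta E=\int_{-L}^L\Big(\frac{p\cdot\delta p+r\cdot\delta r}2-\langle Y,\hat w\rangle\Big)dx .$$

The constraint is finite dimensional. So there is a nonzero pair $\lambda\in\mathbb R$, $\xi(L)\in so(n+1)$ with $\lambda\,\delta E=\langle\xi(L),Y(L)\rangle$ for all variations. Continue $\xi$ to the interval by

$$\xi'+\tfrac12[\hat p,\xi]=-\lambda\hat w . \tag{23}$$

Integrating $\langle\xi,Y\rangle'$ and comparing the coefficients of $\delta p$ and $\delta r$, we find $\xi e_0=\lambda p$ and $\xi q=-\lambda\rho$. The first relation says that $\xi=\lambda\hat p+2\Omega(x)$ with $\Omega(x)\in so(n)$. Eq.(23) and the second relation then give

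$$\Omega'=0,\qquad \lambda(p'+w)=\Omega p,\qquad \lambda(q'+\hat pq)=-\Omega q .$$

If $\lambda=0$, then $\Omega$ annihilates all values of $p$ and $w$. Then $\Omega=0$ and $\xi=0$, which is excluded. So we may set $\lambda=1$, and we obtain Eq.(9). These equations determine $\Omega$, which is therefore independent of $L$. Thus $u$ is stationary. By Sec.3 and Eq.(20),

$$E(u)=8\sum_i\sin\frac{\theta_i}4\ \ge\ f(\gamma(u)). \tag{24}$$

**Splitting of a minimizing sequence**

Let $u^\nu$ be minimizing for $\gamma\ne1$. We pass to subsequences freely. If $q^\nu\to e_0$ uniformly, Eq.(19) would give $m(\gamma)\ge2\sum\Theta_j>f(\gamma)$, contrary to Eq.(22). Hence there are points $x^\nu$ such that the translates $u^\nu(\cdot+x^\nu)$ converge weakly to a field $u$ other than the vacuum.

By a diagonal argument, choose $L^\nu\to\infty$ so slowly that three things hold on the window $|x-x^\nu|\le L^\nu$:

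- the end values of $q^\nu$ tend to $e_0$;
- the partial charge tends to $\gamma(u)$;
- the energy has a limit $E_0\ge E(u)$.

Let $u^\nu_\mp$ be the pieces to the left and right of the window. We may assume that their charges tend to $\gamma_\mp$ and that their energies converge. Then $\gamma=\gamma_-\gamma(u)\gamma_+$, and

$$m(\gamma)=\lim E(u_-^\nu)+E_0+\lim E(u_+^\nu)\ \ge\ m(\gamma_-)+m(\gamma(u))+m(\gamma_+)\ \ge\ m(\gamma).$$

Equality holds throughout. Consequently $u_\pm^\nu$ are minimizing, $E_0=E(u)=m(\gamma(u))$, and

$$m(\gamma)=m(\gamma_-)+E(u)+m(\gamma_+). \tag{25}$$

In particular $u$ obeys Eq.(24). Weak convergence and convergence of the norm in the window also give

$$\Phi(u^\nu)=\Phi(u_-^\nu)+\Phi(u)(\cdot-x^\nu)+\Phi(u_+^\nu)+o(1)\quad\text{in }L^2 . \tag{26}$$

**Proof of (i) and (ii)**

Suppose that $f-m\ge\eta$ somewhere, for some $\eta>0$. The set where this holds is compact and does not contain 1. Choose $\gamma$ in it with the least value of $m$, and split a minimizing sequence as above. Put $\gamma'=\gamma_+\gamma_-$, so that $\gamma$ is conjugate to $\gamma(u)\gamma'$. Eqs.(22) and (25) give

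$$m(\gamma')\le m(\gamma)-E(u),$$

while Eqs.(20) and (24) give

$$f(\gamma')\ge f(\gamma)-E(u).$$

So $\gamma'$ lies in the same set and has a smaller value of $m$, a contradiction. Hence $m=f$, and $E\ge f(\gamma)$ for every field.

For a smooth solution of compact spatial support, a Lorentz boost leaves $\gamma$ unchanged and multiplies $E_\pm$ by $a^{\pm1}$. Choosing $a$ so that $E=M$ gives $M\ge f(\gamma)$. By density and continuity, this holds for all fields.

A field with $E=f(\gamma)$ is a minimizer, so it is the vacuum or one of the solitons of Sec.3. By Sec.4(c), equality in Eq.(24) holds exactly when the $\theta_i$ are the nonzero angles of $\gamma$. This is the condition $\theta_i+\theta_j\le2\pi$ for $i\neq j$. Since the $\theta_i$ are distinct, so are the nonzero angles. Conversely, if the nonzero angles of $\gamma$ are distinct, Eq.(1) supplies data for a ground state. This proves (ii).

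It remains to approach $f(\gamma)$ with charge exactly $\gamma$ when a nonzero angle is repeated. All angles are then less than $2\pi$. A long piece of a one-soliton stays in its plane, so its charge is $e^{\theta'J}$ with $\theta'$ close to $\theta$. By varying $\theta$ slightly and using continuity, we can make $\theta'$ equal to a prescribed $\Theta_j$. Placing these pieces side by side completes the proof of (i).

**Proof of (iii)**

Since $m=f$, Eq.(25) and Sec.4(c) show that $\gamma_\pm$ have fewer nonzero angles than $\gamma$. A minimizing sequence for the charge 1 has $E\to0$. By induction in Eq.(26), every minimizing sequence has a subsequence with

$$\Phi(u^\nu)=\sum_{a=1}^d\Phi(u_a)(\cdot-x_a^\nu)+o(1),\qquad x^\nu_{a+1}-x_a^\nu\to+\infty . \tag{27}$$

Here the $u_a$ are ground states, $\gamma=\gamma(u_1)\cdots\gamma(u_d)$, and $f(\gamma)=\sum E(u_a)$. The centres separate because $u_\pm^\nu$ are the vacuum within distance $L^\nu-1$ of $x^\nu$ and on the opposite side.

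Assume that the nonzero angles of $\gamma$ are distinct. We show that the sum in Eq.(27) approaches a single exact ground state. If $d\le1$ there is nothing to prove. Otherwise, collect the data $(\theta_i,J_i,e_i,c_i)$ of all the $u_a$. By Sec.4(c), the planes are mutually orthogonal and the $\theta_i$ are the nonzero angles of $\gamma$. These data therefore define ground states of charge $\gamma$, for any choice of the constants in Eq.(12).

For an index $i$ belonging to $u_a$, let $\mathcal I_a$ be the set of indices belonging to $u_1,\dots,u_{a-1}$. Let $U^\nu$ be the ground state whose vector $v$ has components

$$v_i=b_i^{-1}c_i\,e^{\kappa_i(x-x_a^\nu)},\qquad b_i=\prod_{j\in\mathcal I_a}\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\neq0 .$$

In terms of $\chi_i=v_i\psi_i$, the equation $(1+C)\psi=v$ becomes

$$\sum_j\big(v_i^{-2}\delta_{ij}+\Gamma_{ij}\big)\chi_j=1 . \tag{28}$$

The solution is uniformly bounded because $\Gamma>0$. Put $x=x_a^\nu+y$ with $y$ bounded. For $j\in\mathcal I_a$ we have $v_j^{-2}\to0$, and so $\psi_j\to0$. For indices of later profiles we have $v_j\to0$, and so $\psi_j,\chi_j\to0$.

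Now eliminate an index $j\in\mathcal I_a$ from the limit of Eq.(28). With $\beta_i=(\kappa_i-\kappa_j)/(\kappa_i+\kappa_j)$,

$$\Gamma_{ii'}-\frac{\Gamma_{ij}\Gamma_{ji'}}{\Gamma_{jj}}=\beta_i\Gamma_{ii'}\beta_{i'},\qquad 1-\frac{\Gamma_{ij}}{\Gamma_{jj}}=\beta_i .$$

The elimination thus replaces $v_i$ by $\beta_iv_i$ and leaves $\psi_i$ unchanged. After all of $\mathcal I_a$ is eliminated, $v_i$ has become $b_iv_i=c_ie^{\kappa_iy}$, which is the vector that defines $u_a$.

Hence the component $p$ of $U^\nu(\cdot+x_a^\nu)$ converges locally uniformly to that of $u_a$. By Eqs.(9) and (10), so does $\Phi$. Since $E(U^\nu)=\sum E(u_a)$, expanding the squared norm shows that $U^\nu$ also satisfies Eq.(27). Therefore $\|\Phi(u^\nu)-\Phi(U^\nu)\|_{L^2}\to0$.

If (iii) failed, there would be solutions with $u^\nu(0)\to U$, and times $t^\nu$ at which their distance from the ground states of charge $\gamma$ is at least $\epsilon$. Since $E$ and $\gamma$ are continuous and conserved, $u^\nu(t^\nu)$ is a minimizing sequence for $\gamma$. This contradicts what we have just shown, and the theorem is proved.

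**A direct check for $n=3$**

In the theory of [2] the energy bound has a second derivation, a quaternionic form of the argument of [7]. Put $\Delta=g_1-g_2$. Then $V=|\Delta|^2/2$ and $4(g_1+g_2)'=\Delta p-r\Delta$. For any unit quaternion $z$, completing squares gives

$$E=4\,{\rm Re}\,\bar z(\gamma-1)+\int\Big(\tfrac14|p+{\rm Im}\,\bar z\Delta|^2+\tfrac14|r-{\rm Im}\,\Delta\bar z|^2+\tfrac12({\rm Re}\,\bar z\Delta)^2\Big)dx .$$

The best choice of $z$ yields $E\ge4|\gamma-1|=8\sin(\Theta_1/4)$, in agreement with Eq.(2).

## 6 Discussion

For the matrix sine-Gordon theory the result is complete and simple. Each charge $\gamma\ne1$ in $SU(2)$ has one ground state up to translations and rotations. It is the kink for $\gamma=-1$ and the non-oscillating breather otherwise, and it is orbitally stable. The conserved element $\gamma$ takes the place of the integer soliton number. The use of the spin group is essential, since the kink has trivial charge in $SO(3)$.

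For $n\ge4$ two new features appear. First, the ground states with several nonzero angles have zero binding energy, and the separations $c_i$ are moduli. Statement (iii) concerns the whole family and allows these moduli to drift. Second, when two nonzero angles coincide there is no ground state. The reason is that the bound states of the Schrödinger operator in Eq.(10) are simple, so two solitons of equal angle cannot both be stationary at a finite distance.

The theorem says nothing about the stability of solutions that are not ground states or their Lorentz boosts. These include the two-kink solutions and the oscillating breathers of [2], which have $\gamma=1$. We have also not treated fields on a circle, or symmetric spaces other than spheres. The splitting argument of Sec.5 uses little beyond compactness of $H$, but the explicit solution of Sec.3 and the inequality of Sec.4 would have to be replaced.
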